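\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\skp}[1]{\langle #1\rangle}
\newcommand{\Zt}{\tilde{Z}}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\To}{\longrightarrow}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ge}{\mathrm{G}}
\newcommand{\Gfp}{\mathrm{G}^{\mathrm{fp}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\Ho}{\mathrm{H}}
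\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Modfp}{\mathrm{Mod}^{\mathrm{fp}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\stacks}[1]{\cite[Tag~#1]{stacks}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}[defin]{Example}
\newtheorem{remark}[defin]{Remark}
\newtheorem{reminder}[defin]{Reminder}
\newtheorem*{notation*}{Notation}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

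\title[K-Theory of Admissible Zariski-Riemann Spaces]{K-Theory of Admissible Zariski-Riemann Spaces:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dahlhausen's theorem that the relative K-theory of an admissible Zariski-Riemann space is homotopy invariant and agrees with the K-theory of coherent modules with support. The accompanying comparison with G-theory holds for the G-theory of Thomason-Trobaugh. For G-theory defined by finitely presented modules, as in the original statement, it is false in general, and we determine exactly when it holds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The K-theory of a regular noetherian scheme agrees with G-theory and is homotopy invariant. For a singular scheme $X$ one can recover these properties without resolving the singularities, by performing all blow-ups at once: Kerz-Strunk-Tamme \cite[\S 6]{kst} proved them for the limit of the projective birational models of $X$. Dahlhausen \cite{dah} treated the \emph{admissible Zariski-Riemann space} $\skp{X}_U$, for which the modifications have to leave an open subscheme $U$ untouched. This note gives a short proof of his main theorem in the following form, see Theorems~\ref{K-coh--thm}, \ref{K-G--thm}, and~\ref{homotopy--thm}.

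\begin{thmA}
Let $U$ be an open subscheme of a divisorial noetherian scheme $X$ and put $\Zt:=\skp{X}_U\setminus U$. There are canonical equivalences of non-connective spectra
\begin{enumerate}
\item $\K(\skp{X}_U\on\Zt)\simeq\K(\Coh_{\Zt}(\skp{X}_U))\simeq\Ge(\skp{X}_U\on\Zt)$,
\item $\K(\skp{X}_U\on\Zt)\simeq\K(\skp{X}_U\times\A^1\on\Zt\times\A^1)$,
\end{enumerate}
and, for regular $U$,
\begin{enumerate}\setcounter{enumi}{2}
\item $\K(\skp{X}_U)\simeq\Ge(\skp{X}_U)$,
\item $\K(\skp{X}_U)\simeq\K(\skp{X}_U\times\A^1)$.
\end{enumerate}
Here $\Ge$ is G-theory in the sense of Thomason-Trobaugh (Definition~\ref{G--def}).
\end{thmA}

In \cite{dah} the scheme $X$ is also reduced and $U$ is dense, which we do not need. More importantly, G-theory is there defined to be
\[
\Gfp(\skp{X}_U):=\K\bigl(\Modfp(\skp{X}_U)\bigr),\qquad
\Gfp(\skp{X}_U\on\Zt):=\fib\bigl(\Gfp(\skp{X}_U)\to\K(\Coh(U))\bigr),
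\]
where $\Modfp$ is the exact category of finitely presented modules. The first equivalence in (i) and the equivalences (ii) and (iv) do not involve G-theory, and we prove them as stated in \cite{dah}. \emph{The remaining two equivalences are false as stated there}, that is, with $\Gfp$ in place of $\Ge$. We prove them in all cases in which the comparison maps can be equivalences, see Section~\ref{fp--sec}.

\begin{thmB}
In the situation of Theorem~A, the canonical map $\K(\Coh_{\Zt}(\skp{X}_U))\to\Gfp(\skp{X}_U\on\Zt)$ is an equivalence if and only if
\begin{itemize}
\item[$(*)$] the ring $\O_{U,u}$ is a field or a discrete valuation ring for every $u\in U$ whose closure in $X$ meets $X\setminus U$.
\end{itemize}
For regular $U$, the same criterion applies to the canonical map $\K(\skp{X}_U)\to\Gfp(\skp{X}_U)$. If $X=\Spec(\mathbf{F}_2[[t_1,t_2,t_3]])$ and $U$ is the complement of the closed point, then for both maps the source and the target are not even abstractly equivalent.
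\end{thmB}

The proof of Theorem~A rests on one statement. On $\skp{X}_U\times T$, where $T$ is open in a power of $\P^1$, the perfect complexes supported over $\Zt$ form the bounded derived category of an abelian category of sheaves (Theorem~\ref{derived--thm}). For $T=\Spec(\Z)$ this gives (i). For the other $T$ it makes the classical arguments for coherent sheaves available: negative K-groups vanish because sheaves extend from $\Gm$ to $\A^1$, and homotopy invariance is the localisation sequence for $\A^1\subset\P^1$.

This replaces several parts of the proof in \cite{dah}: the comparison theorem of Hiranouchi-Mochizuki \cite{hm}, the vanishing theorem of Kerz \cite[Prop.~7]{kerz} (here Corollary~\ref{negative--cor}), the s-filtering subcategories, and the whole study of nilpotent endomorphisms by Waldhausen's theorems. The general flattening theorem of Raynaud-Gruson \cite{rg} is not invoked either, although it underlies the usual proof that admissible blow-ups are cofinal, which we quote. A second proof of (iv) is given in \cite{dah2} for finite-dimensional $U$. It passes to stalks and then uses excision and the K-theory of valuation rings, none of which is needed here.

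Several ingredients are borrowed. Making a module perfect by flattening, and killing negative K-classes in this way, is the method of Kerz-Strunk \cite{ks}. Versions of our Lemma~\ref{flat--lem} are \cite[6.5]{kst} and \cite[3.7]{dah}, and its proof by the Quot scheme is Raynaud's argument for flattening in the projective case \cite{raynaud}. The effaceability criterion behind Theorem~\ref{derived--thm} is that of \cite[3.1.16]{bbd}. The K-theoretic arguments are those of Bass and Quillen, which are known to extend to regular stably coherent rings; see Kelly-Morrow \cite[Thm.~3.3]{km} for valuation rings. The local rings behind Theorem~B are Temkin's semi-valuation rings \cite[\S 2]{temkin}. That they need not be coherent was shown in \cite{dah2}, where G-theory of rings is defined by pseudo-coherent modules. We have not found Theorem~B in the literature.

\vspace{6pt}\noindent\textbf{Notation.}
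A noetherian scheme $S$ is \df{divisorial} if it is covered by affine opens of the form $S_s$, with $s$ a section of a line bundle. This property passes to quasi-projective $S$-schemes, and it implies that every coherent module is a quotient of a vector bundle \cite[2.1.1--2.1.3]{tt}. For a ringed space $S$ we write $\D(S)$ for the derived $\infty$-category of all $\O_S$-modules, $\Perf(S)$ for the full subcategory of perfect complexes, and $\Perf_W(S)$ for those which vanish outside a closed subset $W$. A complex is \df{bounded} if its cohomology is. A complex $M$ is \df{pseudo-coherent} if for every $m$ it locally receives a map from a finite complex of vector bundles which is an isomorphism on $\Ho^i$ for $i\geq m$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible Zariski-Riemann spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{notation*}
From now on $X$ is a divisorial noetherian scheme and $U\subset X$ is open. The letter $T$ stands for an open subscheme of $(\P^1_\Z)^r$ for some $r\geq 0$, and $S_T:=S\times T$.
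\end{notation*}

\begin{defin}
The \df{admissible Zariski-Riemann space} $Y:=\skp{X}_U$ is the limit, as a locally ringed space, of all proper $X$-schemes which are isomorphic to $U$ over $U$. A \df{model} is a blow-up $X'\to X$ whose centre is disjoint from $U$.
\end{defin}

Each of these proper $X$-schemes is dominated by a model \stacks{081T}, so $Y$ is the cofiltered limit of the models. Likewise $Y_T=\lim X'_T$, and every $X'_T$ is divisorial and noetherian. We put $\Zt_T:=Y_T\setminus U_T$. Finitely presented modules on $Y_T$, their morphisms, and their cohomology classes come from some $X'_T$. These general facts are recalled in Proposition~\ref{limit--prop} and will be used freely.

Replacing $X$ by a model does not change $Y$. After blowing up $X\setminus U$ we may therefore assume that this set is cut out by an \emph{invertible} ideal $I$. It generates an invertible ideal on every $X'_T$ \stacks{0809}, hence on $Y_T$, and we denote all of these by $I$.

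\begin{remark}\label{open--rem}
A quasi-compact open subset of $Y$ is the preimage of an open subscheme $W$ of a model. It equals $\skp{W}_{W\cap U}$, because the closure of a centre in $W\setminus U$ is still disjoint from $U$. So whatever we prove for $Y$ also holds for its quasi-compact open subsets.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules and complexes on admissible Zariski-Riemann spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{notation*}
Let $\Acal_T$ be the category of finitely presented $\O_{Y_T}$-modules which vanish on $U_T$, and let $\Acal:=\Acal_{\Spec(\Z)}$.
\end{notation*}

An object of $\Acal_T$ is the pullback of a coherent $\O_{X'_T}/I^a$-module for some model $X'$ and some $a$. Coherent modules extend from open subschemes of noetherian schemes. Hence
\begin{equation}\label{extend--eq}
\text{the restriction }\Acal_T\To\Acal_{T_0}\text{ is essentially surjective for every open }T_0\subset T.
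\end{equation}

\begin{lemma}\label{flat--lem}
Let $T=(\P^1_\Z)^r$ and let $\phi\colon E_1\to E_0$ be a map of vector bundles on $Y_T$ whose image is locally free on $U_T$. Then $\im(\phi)$ is perfect, and hence so is $\coker(\phi)$.
\end{lemma}
\begin{proof}
We may assume that $\phi$ is defined on $X_T$. The quotients of $E_1$ which are flat over the base are parametrised by the Quot scheme, a disjoint union of projective $X$-schemes \cite[\S 3]{quot}. The image of $\phi|_{U_T}$ defines a section of it over $U$. The schematic closure of this section is proper over $X$ and isomorphic to $U$ over $U$, so it is dominated by a model $X'$. Writing $\phi'\colon E_1'\to E_0'$ for the pullback to $X'_T$, we obtain an $X'$-flat quotient $E_1'\to N'$ which agrees with $\im(\phi')$ on $U_T$.

A local generator of $I$ is a non-zero-divisor on the $X'$-flat modules $N'$ and $E_0'$, so their sections are determined by their restrictions to $U_T$. Therefore $E_1'\to N'$ and $\phi'$ have the same kernel, that is, $N'=\im(\phi')$. The same argument applies to the pullback of $N'$ to any model above $X'$. In the limit, $\im(\phi)$ is the pullback of $N'$ to $Y_T$.

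An $r$-th syzygy of $N'$ is flat over $X'$ and locally free on the fibres of $X'_T\to X'$, as these are regular of dimension $r$. So it is locally free, and $N'$ has a finite resolution by vector bundles. By flatness over $X'$, this resolution stays exact over every model above $X'$, and hence on $Y_T$.
\end{proof}

\begin{prop}\label{perfect--prop}
For a bounded complex $M\in\D(Y_T)$ which vanishes on $U_T$, the following are equivalent:
\begin{enumerate}
\item $M$ is perfect.
\item $M$ is pseudo-coherent.
\item All cohomology sheaves of $M$ lie in $\Acal_T$.
\end{enumerate}
\end{prop}
\begin{proof}
(iii)$\Rightarrow$(i). It suffices to treat a module $F\in\Acal_T$, and by \eqref{extend--eq} we may take $T=(\P^1_\Z)^r$. As $F$ comes from a divisorial scheme, it is the cokernel of a map of vector bundles. This map is surjective on $U_T$, so Lemma~\ref{flat--lem} applies.

(i)$\Rightarrow$(ii) is clear.

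(ii)$\Rightarrow$(iii). The highest non-zero cohomology sheaf $\Ho^m(M)$ is locally the highest cohomology sheaf of a finite complex of vector bundles, so it is finitely presented. Thus it lies in $\Acal_T$ and is perfect by the first step. Then $\tau_{<m}M$ is again pseudo-coherent, and we conclude by induction.
\end{proof}

\begin{cor}[{cf.\ \cite[3.10]{dah}}]\label{abelian--cor}
The category $\Acal_T$ is closed under kernels and cokernels of $\O_{Y_T}$-modules, hence abelian. Moreover, $\Acal=\Coh_{\Zt}(Y)$.
\end{cor}
\begin{proof}
The cone of a morphism in $\Acal_T$ is perfect, so its cohomology sheaves lie in $\Acal_T$. Coherent modules are always finitely presented. Conversely, let $F\in\Acal$ be killed by $I^a$ and consider a map $\O^n\to F$ on a quasi-compact open subset. By the first claim and Remark~\ref{open--rem}, the kernel of $(\O/I^a)^n\to F$ is of finite type. Hence so is the kernel of $\O^n\to F$.
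\end{proof}

\begin{thm}\label{derived--thm}
The canonical functor $\Db(\Acal_T)\to\Perf_{\Zt_T}(Y_T)$ is an equivalence.
\end{thm}
\begin{proof}
Let $F$ and $G$ be finitely presented on $Y_T$ and let $\xi\in\Ext^n_{\O}(F,G)$ with $n>0$.

\emph{Step 1: $\xi$ is killed by a surjection $E\to F$ from a vector bundle.} Choose any vector bundle $E_0$ surjecting onto $F$. The pullback of $\xi$ lies in $\Ho^n(Y_T,E_0^\vee\otimes G)$, so it comes from a class in the cohomology of a coherent module on some $S=X'_T$. Cover $S$ by finitely many affine opens $S_{s_i}$, with $s_i$ a section of a line bundle $L_i$. The class vanishes on $S_{s_i}$, so it is killed by $s_i^k$ for large $k$ \stacks{09MR}. Now take the surjection $(s_i^k)_i\colon E:=\bigoplus_iE_0\otimes L_i^{-k}\to E_0$.

\emph{Step 2: if $F,G\in\Acal_T$, then $\xi$ is killed by a surjection in $\Acal_T$.} Since $I^aE$ is a vector bundle, $\Ext^*_\O(I^aE,G)=\Ho^*(Y_T,\sHom(I^aE,G))$. If $I^bG=0$, the restriction $\sHom(I^aE,G)\to\sHom(I^{a+b}E,G)$ is zero. Thus $\colim_a\Ext^*_\O(I^aE,G)=0$, and so
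\[
\colim_a\Ext^n_\O(E/I^aE,G)\cong\Ext^n_\O(E,G).
\]
For large $a$, the map $E\to F$ therefore factors through a surjection $E/I^aE\to F$ which kills $\xi$.

\emph{Step 3.} For $G\in\Acal_T$, the maps $\Ext^n_{\Acal_T}(-,G)\to\Ext^n_\O(-,G)$ form a morphism of $\delta$-functors on $\Acal_T$ which is bijective for $n=0$. On both sides each class of positive degree is killed by an epimorphism: on the left by Yoneda's description, on the right by Step~2. By dimension shifting, the maps are bijective for all $n$. Hence the functor is fully faithful, and it is essentially surjective by Proposition~\ref{perfect--prop}.
\end{proof}

\begin{lemma}\label{quotient--lem}
For an open $T_0\subset T$, the restriction $j^*\colon\Acal_T\to\Acal_{T_0}$ induces an equivalence $\Acal_T/\ker(j^*)\simeq\Acal_{T_0}$ of abelian categories.
\end{lemma}
\begin{proof}
The induced functor is exact and kills no non-zero object, so it is faithful. It is essentially surjective by \eqref{extend--eq}. Given $f\colon j^*F\to j^*G$, descend $F$, $G$, and $f$ to a model and extend the graph of $f$ there to a coherent submodule of the direct sum. Pulling back gives maps $F\leftarrow H\to G$ in $\Acal_T$. The first one is invertible in the quotient category, and the resulting morphism $F\to G$ lifts $f$.
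\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{K-theory of admissible Zariski-Riemann spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{notation*}
As in \cite{dah}, K-theory is non-connective, $\K(Y_T):=\K(\Vect(Y_T))$, and $\K(Y_T\on\Zt_T)$ is the fibre of $\K(Y_T)\to\K(U_T)$. We abbreviate $k_n(T):=\K_n(Y_T\on\Zt_T)$.
\end{notation*}

\begin{reminder}
We use the following standard theorems.
\begin{itemize}
\item[(K1)] K-theory of stable $\infty$-categories preserves filtered colimits and sends Verdier sequences to fibre sequences. For an exact category, $\K(\Ecal)=\K(\Db(\Ecal))$. If $\Ecal$ is idempotent complete, this is Quillen's K-theory in degrees $\geq0$ \cite{schlichting,bgt}.
\item[(K2)] Let $W$ be closed in a divisorial noetherian scheme $S$. Then $\K(\Vect(S))\simeq\K(\Perf(S))$, and the fibre $\K(S\on W)$ of $\K(S)\to\K(S\setminus W)$ is $\K(\Perf_W(S))$ \cite[3.9, 7.4]{tt}, \cite{schlichting}.
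\item[(K3)] For such $S$ and $W$ and the projection $q\colon S_{\P^1}\to S$, the map $(a,b)\mapsto q^*a+q^*b\otimes\O(-1)$ is an isomorphism $\K_n(S\on W)^2\to\K_n(S_{\P^1}\on W_{\P^1})$. Moreover, $\K_{n-1}(S\on W)$ is naturally the cokernel of the map $\K_n(S_{\A^1}\on W_{\A^1})^2\to\K_n(S_{\Gm}\on W_{\Gm})$ given by the two charts of $\P^1$ \cite[7.3, 6.6]{tt}.
\item[(K4)] Let $\Bcal$ be a full additive subcategory of an abelian category $\Ccal$, closed under subobjects and quotients. If every object of $\Ccal$ has a finite filtration with quotients in $\Bcal$, then $\K_n(\Bcal)\cong\K_n(\Ccal)$ for $n\geq0$. If $\Bcal$ is closed under extensions, there is a long exact sequence $\cdots\to\K_n(\Bcal)\to\K_n(\Ccal)\to\K_n(\Ccal/\Bcal)\to\cdots$ ending in $\K_0(\Ccal/\Bcal)\to0$ \cite[\S 5, Thms.~4 and~5]{quillen}.
\end{itemize}
\end{reminder}

\begin{thm}\label{K-coh--thm}
There are canonical equivalences $\K(Y_T)\simeq\K(\Perf(Y_T))$ and
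\[
\K(Y_T\on\Zt_T)\simeq\colim_{X'}\K(X'_T\on X'_T\setminus U_T)\simeq\K\bigl(\Perf_{\Zt_T}(Y_T)\bigr)\simeq\K(\Acal_T).
\]
In particular, $\K(Y\on\Zt)\simeq\K(\Coh_{\Zt}(Y))$.
\end{thm}
\begin{proof}
The last displayed equivalence is Theorem~\ref{derived--thm}. The others follow from (K2) by passing to the colimit over all models, using (K1) and Proposition~\ref{limit--prop}. Finally, $\Acal=\Coh_{\Zt}(Y)$ by Corollary~\ref{abelian--cor}.
\end{proof}

The equivalences are compatible with flat pullback in $T$ and with twisting by line bundles. By the colimit formula, both statements in (K3) hold for the groups $k_n$.

\begin{cor}[Kerz]\label{negative--cor}
We have $k_n(T)=0$ for all $T$ and all $n<0$.
\end{cor}
\begin{proof}
The map $\K_0(\Acal_{T\times\A^1})\to\K_0(\Acal_{T\times\Gm})$ is surjective by \eqref{extend--eq}, so $k_{-1}(T)=0$ by (K3). Since $k_{n-1}(T)$ is a quotient of $k_n(T\times\Gm)$, the claim follows by descending induction.
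\end{proof}

\subsection{Comparison with G-theory}

\begin{defin}[{cf.\ \cite[3.3]{tt}}]\label{G--def}
Let $\Ge(Y)$ be the K-theory of the full subcategory of $\D(Y)$ of bounded pseudo-coherent complexes, and let $\Ge(Y\on\Zt)$ be the K-theory of those which vanish on $U$.
\end{defin}

\begin{thm}\label{K-G--thm}
We have $\K(Y\on\Zt)\simeq\Ge(Y\on\Zt)$. If $U$ is regular, then every bounded pseudo-coherent complex on $Y$ is perfect, so that $\K(Y)\simeq\Ge(Y)$.
\end{thm}
\begin{proof}
The first claim follows from Proposition~\ref{perfect--prop} and Theorem~\ref{K-coh--thm}. Let $U$ be regular and let $M$ be bounded and pseudo-coherent. Then $M|_U$ is perfect. Choose $m$ such that $\Ho^i(M)=0$ for $i<m$ and $M|_U$ has Tor-amplitude in $[m,\infty)$. Working locally (Remark~\ref{open--rem}), we find a finite complex $(E,d)$ of vector bundles with
\[
M\simeq\tau_{\geq m}E=\bigl[\coker(d^{m-1})\to E^{m+1}\to E^{m+2}\to\cdots\bigr].
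\]
By the choice of $m$, the module $\coker(d^{m-1})$ is flat on $U$, so $\im(d^{m-1})$ is locally free on $U$. By Lemma~\ref{flat--lem} the cokernel is perfect, and hence so is $M$.
\end{proof}

\subsection{Homotopy invariance}

\begin{thm}\label{homotopy--thm}
The pullback $\K(Y\on\Zt)\to\K(Y_{\A^1}\on\Zt_{\A^1})$ is an equivalence. If $U$ is regular, so is $\K(Y)\to\K(Y_{\A^1})$.
\end{thm}
\begin{proof}
Let $q\colon Y_{\P^1}\to Y$ be the projection, $i$ the section at infinity, $J\cong\O(-1)$ its ideal, and $j\colon Y_{\A^1}\to Y_{\P^1}$ its complement. By Theorem~\ref{K-coh--thm} and Corollary~\ref{negative--cor}, we have to show that $j^*q^*\colon\K_n(\Acal)\to\K_n(\Acal_{\A^1})$ is bijective for $n\geq0$.

The functor $i_*$ identifies $\Acal$ with the objects of $\Acal_{\P^1}$ which are killed by $J$. Any $F\in\ker(j^*)$ is killed by a power of $J$, as one sees on a model, and the submodules $J^aF=\im(J^a\otimes F\to F)$ lie in $\Acal_{\P^1}$. So (K4) and Lemma~\ref{quotient--lem} give an exact sequence
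\[
\cdots\To\K_n(\Acal)\overset{i_*}{\To}\K_n(\Acal_{\P^1})\overset{j^*}{\To}\K_n(\Acal_{\A^1})\To\cdots\To\K_0(\Acal_{\A^1})\To0.
\]
By (K3) the middle group is $\K_n(\Acal)^2$, with $q^*a=(a,0)$. Additivity for the exact sequence of functors $0\to q^*F\otimes\O(-1)\to q^*F\to i_*F\to0$ shows that $i_*a=(a,-a)$. Hence $i_*$ is injective in all degrees and $q^*$ maps $\K_n(\Acal)$ isomorphically onto its cokernel. This proves the first claim. The second one follows, since $\K(U)\simeq\K(U_{\A^1})$ for regular $U$ \cite[6.8]{tt}.
\end{proof}

This completes the proof of Theorem~A.

\subsection{K-theory of finitely presented modules}\label{fp--sec}

We turn to Theorem~B. As in \cite{dah}, a short sequence in $\Modfp(Y)$ is exact if it is exact as a sequence of $\O_Y$-modules. The obstruction is an additive invariant which one would not expect to exist.

\begin{lemma}\label{chi--lem}
Let $u\in U$ be a point whose closure in $X$ meets $X\setminus U$. Let $B:=\O_{U,u}$ and let $\kappa$ be its residue field. Then
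\[
\chi_u(F):=\dim_\kappa(F_u\otimes_B\kappa)-\dim_\kappa\Tor_1^B(F_u,\kappa)
\]
defines a homomorphism $\chi_u\colon\Gfp_0(Y)\to\Z$.
\end{lemma}
\begin{proof}
Choose a discrete valuation ring $V$ with fraction field $\kappa$ which dominates the local ring of $\overline{\{u\}}$ at a point outside $U$ \stacks{00PH}. The map $\Spec(V)\to X$ lifts uniquely to every model, hence to $Y$. Let $y\in\Zt$ be the image of the closed point and put $A:=\O_{Y,y}$. Let $\pfrak$ be the kernel of the local homomorphism $A\to V$ and $v\colon A\to\Z_{\geq 0}\cup\{\infty\}$ the induced valuation. Then $A_\pfrak=B$, because this holds on every model. A generator $\pi$ of $I_y$ is a non-zero-divisor with $0<v(\pi)<\infty$.

A finitely generated ideal of $A$ which contains a power of $\pi$ is principal: it comes from a coherent ideal on a model which contains a power of $I$, and we can blow this up. Let $f,g\in A$ with $v(g)\leq v(f)$ and $v(g)<\infty$. For large $n$, a generator $h$ of $(f,g,\pi^n)$ has $v(h)=v(g)$. Hence $g$ is a unit multiple of $h$, so $g$ divides $f$. It follows that $A\to V$ is surjective and that $\pfrak\subset\pi A$. Thus $V/\pi V=A/\pi A$ has projective dimension one over $A$. Consequently $\pi$ acts surjectively on $\Tor_2^A(M,V)$ for every $A$-module $M$.

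Let $0\to F'\to F\to F''\to0$ be exact in $\Modfp(Y)$. Write $F'_y=A^m/N$ with $N$ finitely generated. Then $\Tor_1^A(F'_y,V)\subset N\otimes_AV$ is a finitely generated $V$-module, so it has no non-zero $\pi$-divisible submodule. Hence the boundary map
\[
\Tor_2^A(F''_y,V)\To\Tor_1^A(F'_y,V)
\]
vanishes. Localising at $\pfrak$, so does $\Tor_2^B(F''_u,\kappa)\to\Tor_1^B(F'_u,\kappa)$. The last six terms of the long exact Tor sequence now give $\chi_u(F)=\chi_u(F')+\chi_u(F'')$.
\end{proof}

For such a point $u$, let $J_u\subset\O_X$ be the ideal of its reduced closure, let $p\colon Y\to X$ be the projection, and put
\[
c_u:=[\O_Y]-[p^*J_u]-[p^*(\O_X/J_u)]\in\Gfp_0(Y).
\]
This class restricts to zero in $\K_0(\Coh(U))$. With $\beta_i:=\dim_\kappa\Tor_i^B(\kappa,\kappa)$ we have
\begin{equation}\label{beta--eq}
\chi_u(c_u)=1-(\beta_1-\beta_2)-(1-\beta_1)=\beta_2.
\end{equation}

\begin{thm}\label{criterion--thm}
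The map $\K(\Acal)\to\Gfp(Y\on\Zt)$ is an equivalence if and only if $(*)$ holds. For regular $U$, the same is true of $\K(Y)\to\Gfp(Y)$.
\end{thm}
\begin{proof}
\emph{Necessity.} Let $u$ be as in Lemma~\ref{chi--lem}. If the first map is an equivalence, then $c_u$ comes from $\K_0(\Acal)$, on which $\chi_u$ vanishes. If $U$ is regular and the second map is an equivalence, then $c_u=[E]-[E']$ for vector bundles with the same class in $\K_0(U)=\K_0(\Coh(U))$. They have the same rank at $u$, so again $\chi_u(c_u)=0$. In both cases $\Tor_2^B(\kappa,\kappa)=0$ by \eqref{beta--eq}, so $B$ is regular of dimension at most one.

\emph{Sufficiency.} Assume $(*)$. We first show that $\O_Y$ is coherent. A map $\phi\colon\O^n\to\O$ on a quasi-compact open subset of $Y$ is defined on an open subscheme $W$ of a model. Let $\Sigma$ be the closed subset of $W\cap U$ where $\im(\phi)$ is not locally free. By $(*)$, no point of $\Sigma$ specialises to a point outside $U$, so $\Sigma$ is closed in $W$. On the preimage of $W\setminus\Sigma$ in $Y$, the image of $\phi$ is perfect by Lemma~\ref{flat--lem}, hence finitely presented. It is also finitely presented on the noetherian scheme $W\cap U$. Thus $\ker(\phi)$ is of finite type.

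Therefore $\Mcal:=\Modfp(Y)=\Coh(Y)$ is abelian, and the proof of Lemma~\ref{quotient--lem} gives $\Mcal/\Acal\simeq\Coh(U)$. By Steps~1 and~3 in the proof of Theorem~\ref{derived--thm}, the functor $\Db(\Mcal)\to\D(Y)$ is fully faithful. That theorem then identifies $\Db(\Acal)$ with the subcategory $\Db_\Acal(\Mcal)$ of complexes with cohomology in $\Acal$. For any Serre subcategory one has $\Db(\Mcal)/\Db_\Acal(\Mcal)\simeq\Db(\Mcal/\Acal)$ \cite[Thm.~3.2]{miyachi}. By (K1) we obtain the required fibre sequence $\K(\Acal)\to\Gfp(Y)\to\K(\Coh(U))$.

Finally, the objects of $\Mcal$ are pseudo-coherent because $\O_Y$ is coherent. If $U$ is regular, they are perfect by Theorem~\ref{K-G--thm}. Since vector bundles generate $\Perf(Y)$ (Proposition~\ref{limit--prop}), we get $\Db(\Mcal)\simeq\Perf(Y)$, and hence $\K(Y)\simeq\Gfp(Y)$.
\end{proof}

\begin{example}\label{counter--ex}
Let $R:=\mathbf{F}_2[[t_1,t_2,t_3]]$ with maximal ideal $\mfrak$, let $X:=\Spec(R)$, and let $U:=X\setminus\{\mfrak\}$. All hypotheses of the main theorem of \cite{dah} hold, and $U$ is regular.

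The centre of a model contains a power of $\mfrak$ in its ideal, and the rings $R/\mfrak^a$ are finite. So there are only countably many models $X'$. Each $X'\otimes_RR/\mfrak^a$ is of finite type over a finite ring and carries only countably many coherent modules up to isomorphism. Hence $\K_0(\Acal)=\K_0(Y\on\Zt)$ is countable. As $\K_0(U)=\Z$, the group $\K_0(Y)$ is countable as well.

On the other hand, the ideals $(t_1-f,t_2)$ with $f\in t_3\mathbf{F}_2[[t_3]]$ give uncountably many points of $U$ of codimension two, all specialising to $\mfrak$. For such points we have $\chi_u(c_u)=1$ by \eqref{beta--eq}, and $\chi_u(c_{u'})=0$ for $u\neq u'$ because $J_{u'}$ is the unit ideal at $u$. So the classes $c_u$ are linearly independent in $\Gfp_0(Y)$, and they all lift to $\Gfp_0(Y\on\Zt)$. Both groups are therefore uncountable. This completes the proof of Theorem~B.
\end{example}

\begin{remark}
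The proof of \cite[Prop.~4.5]{dah} applies a localisation theorem to an identification of $\Modfp(Y)/\Acal$ with $\Coh(U)$. For this the exact structures would have to match. But if $(*)$ fails at $u$, then by \eqref{beta--eq} the sequence $0\to J_u|_U\to\O_U\to\O_U/J_u\to0$ is not the restriction of any exact sequence in $\Modfp(Y)$. Choosing a smaller exact structure on $\Modfp(Y)$ does not help, since $\chi_u$ stays additive.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Limits of locally ringed spaces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following facts are formal and do not use that the transition maps are blow-ups.

\begin{prop}\label{limit--prop}
Let $S$ be the limit, as a locally ringed space, of a cofiltered system $(S_\alpha)$ of divisorial noetherian schemes.
\begin{enumerate}
\item The space $S$ is the topological limit and is spectral. Its local rings are the colimits of those of the $S_\alpha$, and so is its lattice of quasi-compact open subsets.
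\item We have $\colim\Coh(S_\alpha)\simeq\Modfp(S)$, and $\colim\Vect(S_\alpha)\simeq\Vect(S)$ as exact categories.
\item For a module $F_\alpha$ on $S_\alpha$ with pullbacks $F_\beta$ to $S_\beta$ and $F$ to $S$, we have $\colim_\beta\Ho^*(S_\beta,F_\beta)\cong\Ho^*(S,F)$.
\item We have $\colim\Perf(S_\alpha)\simeq\Perf(S)$, and every perfect complex on $S$ is represented by a finite complex of vector bundles.
\end{enumerate}
\end{prop}
\begin{proof}
For (i), (iii), and the first half of (ii) see \cite[ch.~0, \S 2.2, 4.1.10, 4.2.1--4.2.3, 4.4.1]{fk}. The second half of (ii) follows by descending trivialisations and splittings on a finite cover by quasi-compact opens.

On a divisorial scheme, perfect complexes are represented by finite complexes of vector bundles \cite[2.3.1]{tt}. Hence the functor in (iv) is fully faithful by (iii), and the same holds over each quasi-compact open subset of $S$. By (ii), a perfect complex $M$ on $S$ descends to some $S_\alpha$ on each member of a finite cover by such subsets. If $M$ descends on $W_1$ and on $W_2$, then so does the gluing equivalence on $W_1\cap W_2$, by full faithfulness. Since $\Perf$ is a sheaf of $\infty$-categories on any ringed space, $M$ descends on $W_1\cup W_2$. We conclude by induction.
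\end{proof}

\end{document}
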